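\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\SP}{{\mathbb S}}
\newcommand{\RRR}{{\mathcal R}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}

\title[The isomorphic Busemann-Petty theorem for measures]{A short proof of the isomorphic Busemann-Petty theorem for arbitrary measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mu$ be a measure with continuous even density, and let $K,M$ be origin-symmetric convex bodies in $\R^n$ such that no central hyperplane section of $K$ has larger measure than the corresponding section of $M$. Koldobsky and Zvavitch proved that $\mu(K)\le d_I(K)\mu(M)$, where $d_I(K)$ is the Banach-Mazur distance from $K$ to the intersection bodies, and deduced from John's theorem that $\mu(K)\le\sqrt n\,\mu(M)$. We obtain each estimate, with the same constant, from a single chain of inequalities. The comparison of integrals along rays is not needed, and John's theorem is replaced by Jensen's inequality. In $\C^n$ the same argument gives the constant $n$ in place of $2n$.
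\end{abstract}

\maketitle

\section{Introduction}

Throughout, $n\ge2$ and $\mu$ is a measure on $\R^n$ whose density $f$ is a non-negative, locally bounded Borel function. For a bounded Borel set $E$ and $\xi\in\SP^{n-1}$ we write
$$
\mu(E)=\int_E f(x)\,dx,\qquad \mu(E\cap\xi^\bot)=\int_{E\cap\xi^\bot}f(x)\,dx,
$$
where the second integral is with respect to Lebesgue measure on the hyperplane $\xi^\bot$. Koldobsky and Zvavitch \cite{KZ1} studied the following question for continuous even $f$.

\smallbreak
\noindent{\bf Isomorphic Busemann-Petty problem for measures:} {\it For which constants $\LL$ does the condition
\begin{equation}\label{hyp}
\mu(K\cap\xi^\bot)\le\mu(M\cap\xi^\bot),\qquad\forall\xi\in\SP^{n-1},
\end{equation}
on origin-symmetric convex bodies $K,M\subset\R^n$ force $\mu(K)\le\LL\,\mu(M)$?}
\smallbreak

The case of volume and $\LL=1$ goes back to Busemann and Petty \cite{BP}. For strictly positive continuous even densities, Zvavitch \cite{Z} showed that $\LL=1$ works exactly when $n\le4$. The main result of \cite{KZ1} (Theorem 1 and Corollary 1 there) is that one can always take $\LL=d_I(K)$, the Banach-Mazur distance from $K$ to the class of intersection bodies, and hence $\LL=\sqrt n$. The same authors recently proved that the order $\sqrt n$ cannot be improved \cite{KZ2}.

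The proof in \cite{KZ1} has three steps. First, as in the work of Lutwak \cite{Lu}, condition (\ref{hyp}) is integrated against the measure that generates an intersection body $L$. Second, a one-dimensional inequality of the type used in \cite{Z} is applied on every ray, which leads to a comparison of integrals with the weight $\|x\|_K/\|x\|_L$. Third, John's theorem \cite{J} provides an ellipsoid $L$ for which this weight varies by a factor of at most $\sqrt n$. Galicer, Haddad and Singer \cite[Theorem 3, Corollary 4]{GHS} extended the result to several densities and to all codimensions. They cancel $K\cap M$ and compare $K\setminus M$ with $M\setminus K$, by an argument with the same three steps.

In Section \ref{real} we keep the first step and the cancellation, and dispense with the other two steps. The second is unnecessary because the weight $\|x\|_L^{-1}$, which the first step produces, already obeys the required pointwise bounds on the two differences. The third is unnecessary because $\|x\|_L$ need not be at most $\sqrt n$ on all of $K$: it is enough that this holds in mean square on $K\setminus M$. An ellipsoid $L\subset K$ with this weaker property is given explicitly by the second moments of $\mu$ on $K\setminus M$, so no extremal problem has to be solved. Section \ref{complex} applies the same argument to complex hyperplanes.

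The individual ingredients are known. The cancellation, and the difference form (\ref{goal}) of the conclusion, are in \cite{GHS}. Identity (\ref{average}) is standard; see, for example, the proof of Theorem 1 in \cite{GKZ}. Normalizing second moments is the classical isotropic position (see \cite{MP}), and its link with extremal ellipsoids goes back to John \cite{J} and to Kiefer and Wolfowitz \cite{KW}. What we add is the direct estimate of the weight, and the use of the isotropic position of $\mu$ on $K\setminus M$ instead of a position of $K$. The proofs rely on none of the cited results.

\section{The estimates with $\LL=d_I(K)$ and $\LL=\sqrt n$}\label{real}

We begin with the definitions that enter the statement. A {\it star body} $L$ is a compact set, star-shaped about the origin, whose Minkowski functional $\|x\|_L=\min\{a\ge0:x\in aL\}$ is finite and continuous on $\R^n$. The {\it spherical Radon transform} is given by $\RRR g(\xi)=\int_{\SP^{n-1}\cap\xi^\bot}g(\theta)\,d\theta$. An origin-symmetric star body $L$ is an {\it intersection body} if, for some finite non-negative Borel measure $\nu$ on $\SP^{n-1}$,
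\begin{equation}\label{def}
\int_{\SP^{n-1}}\|\theta\|_L^{-1}g(\theta)\,d\theta=\int_{\SP^{n-1}}\RRR g(\xi)\,d\nu(\xi)
\end{equation}
for all continuous $g$. This identity is preserved under bounded pointwise limits, so it then holds for all bounded Borel $g$. The Euclidean ball $B_2^n$, whose norm we denote by $|x|$, is an intersection body: the positive functional $g\mapsto\int\RRR g(\xi)\,d\xi$ is rotation invariant, and so it is a positive multiple of $\int g(\theta)\,d\theta$. Finally, $d_I(K)$ is the infimum of those $d\ge1$ for which $L\subset TK\subset dL$ for some intersection body $L$ and some $T\in GL(n)$.

\begin{lemma}\label{lem}
If bounded Borel sets $K,M\subset\R^n$ satisfy {\rm(\ref{hyp})}, then for every intersection body $L$
$$
\int_{K\setminus M}\|x\|_L^{-1}\,d\mu\le\int_{M\setminus K}\|x\|_L^{-1}\,d\mu.
$$
\end{lemma}

\begin{proof}
For a bounded Borel set $E$, put $g(\theta)=\int_0^\infty r^{n-2}(1_Ef)(r\theta)\,dr$ in (\ref{def}). By polar coordinates in $\R^n$ on the left and in $\xi^\bot$ on the right, (\ref{def}) becomes
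\begin{equation}\label{average}
\int_E\|x\|_L^{-1}\,d\mu=\int_{\SP^{n-1}}\mu(E\cap\xi^\bot)\,d\nu(\xi).
\end{equation}
Now subtract $\mu(K\cap M\cap\xi^\bot)$ from both sides of (\ref{hyp}) and integrate against $\nu$.
\end{proof}

To show that $\mu(K)\le\LL\,\mu(M)$, where $\LL\ge1$, it suffices to prove
\begin{equation}\label{goal}
\mu(K\setminus M)\le\LL\,\mu(M\setminus K)
\end{equation}
and add $\mu(K\cap M)$. In doing so we may replace $K,M,f$ by $TK,\,TM,\,c\,f\circ T^{-1}$, with $T\in GL(n)$ and $c>0$. Indeed, $T$ permutes the central hyperplanes, and the two sides of each inequality in (\ref{hyp}) and (\ref{goal}) are multiplied by a common positive factor.

\begin{theorem}\label{th:dist}
If an origin-symmetric convex body $K$ and a bounded Borel set $M$ in $\R^n$ satisfy {\rm(\ref{hyp})}, then
$$\mu(K)\le d_I(K)\,\mu(M).$$
\end{theorem}

\begin{proof}
Let $d>d_I(K)$. After a linear map, $L\subset K\subset dL$ for an intersection body $L$. Then $\|x\|_L\le d$ on $K$ and $\|x\|_L>1$ off $K$, so by Lemma \ref{lem}
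$$
\frac{\mu(K\setminus M)}d\le\int_{K\setminus M}\|x\|_L^{-1}\,d\mu\le\int_{M\setminus K}\|x\|_L^{-1}\,d\mu\le\mu(M\setminus K).
$$
Letting $d\to d_I(K)$ gives (\ref{goal}).
\end{proof}

The next proof is independent of Theorem \ref{th:dist}. It needs Lemma \ref{lem} only for $L=B_2^n$, that is, only the uniform average of (\ref{hyp}) over the sphere.

\begin{theorem}\label{th:sqrt}
If an origin-symmetric convex body $K$ and a bounded Borel set $M$ in $\R^n$ satisfy {\rm(\ref{hyp})}, then
$$\mu(K)\le\sqrt n\,\mu(M).$$
\end{theorem}

\begin{proof}
We may assume that $\mu(K\setminus M)>0$. Since $\mu$ has a density, the matrix $\Sigma=\mu(K\setminus M)^{-1}\int_{K\setminus M}xx^{\top}d\mu$ is positive definite. Applying $\Sigma^{-1/2}$ and rescaling $f$, we arrange that
$$
\mu(K\setminus M)=1,\qquad\int_{K\setminus M}\langle x,\theta\rangle^2\,d\mu=1,\quad\forall\theta\in\SP^{n-1}.
$$
Summing over an orthonormal basis gives $\int_{K\setminus M}|x|^2d\mu=n$. Also, a maximum is at least an average, so $\max_{x\in K}|\langle x,\theta\rangle|\ge1$ for every $\theta\in\SP^{n-1}$. As $K$ is symmetric and convex, this means that $B_2^n\subset K$, so $|x|>1$ off $K$. By Jensen's inequality for $t\mapsto t^{-1/2}$ and Lemma \ref{lem},
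$$
\frac1{\sqrt n}=\Big(\int_{K\setminus M}|x|^2d\mu\Big)^{-1/2}\le\int_{K\setminus M}\frac{d\mu}{|x|}\le\int_{M\setminus K}\frac{d\mu}{|x|}\le\mu(M\setminus K).
$$
This is (\ref{goal}) with $\LL=\sqrt n$.
\end{proof}

\noindent{\bf Remark.} Theorems \ref{th:dist} and \ref{th:sqrt} contain Theorem 1 and Corollary 1 of \cite{KZ1}, including the extension to star bodies $M$ noted there. Neither evenness nor continuity of $f$ was used. Since nothing is compared along rays, the proof of Theorem \ref{th:dist} applies to any Borel set $K$ with $L\subset K\subset dL$, star-shaped or not.

\section{The complex case}\label{complex}

Identify $\C^n$ with $\R^{2n}$, and write $(z,\xi)=\sum_k z_k\overline{\xi_k}$ and $H_\xi=\{z:(z,\xi)=0\}$. The density $f$ is now defined on $\R^{2n}$, and $\mu(E\cap H_\xi)$ denotes its $(2n-2)$-dimensional integral over $E\cap H_\xi$. The following estimate appears in \cite[Corollary 4]{KZ1} with the constant $2n$. There it rests on John's theorem and on a Fourier-analytic description of complex intersection bodies. (The factor $2$ could also be removed from that argument by using the complex form of John's theorem.)

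\begin{theorem}
Let $K$ be the unit ball of a complex norm on $\C^n$, and let $M\subset\C^n$ be a bounded Borel set. If $\mu(K\cap H_\xi)\le\mu(M\cap H_\xi)$ for all $\xi\in\SP^{2n-1}$, then
$$\mu(K)\le n\,\mu(M).$$
\end{theorem}

\begin{proof}
Assume again that $\mu(K\setminus M)>0$. The Hermitian matrix $\Sigma=\mu(K\setminus M)^{-1}\int_{K\setminus M}zz^*d\mu$ is positive definite, and $\Sigma^{-1/2}$ permutes the complex hyperplanes. So we may assume that $\mu(K\setminus M)=1$ and $\int_{K\setminus M}|(z,\theta)|^2d\mu=1$ for all unit vectors $\theta$. Then $\int_{K\setminus M}|z|^2d\mu=n$. Moreover, $\max_{z\in K}{\rm Re}\,(z,\theta)=\max_{z\in K}|(z,\theta)|\ge1$, so $B_2^{2n}\subset K$.

The positive functional $g\mapsto\int_{\SP^{2n-1}}\int_{\SP^{2n-1}\cap H_\xi}g(\theta)\,d\theta\,d\xi$ is invariant under the unitary group, which acts transitively on the sphere. Hence it equals $c\int g(\theta)\,d\theta$ for some $c>0$. Taking $g(\theta)=\int_0^\infty r^{2n-3}(1_Ef)(r\theta)\,dr$, we get
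$$
\int_{\SP^{2n-1}}\mu(E\cap H_\xi)\,d\xi=c\int_E|z|^{-2}\,d\mu
$$
for every bounded Borel set $E$. Cancel $K\cap M$ in the hypothesis and integrate over $\xi$. Together with Jensen's inequality for $t\mapsto1/t$, this gives
$$
\frac1n\le\int_{K\setminus M}\frac{d\mu}{|z|^2}\le\int_{M\setminus K}\frac{d\mu}{|z|^2}\le\mu(M\setminus K),
$$
which is (\ref{goal}) with $\LL=n$.
\end{proof}

\end{document}
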